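\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}

\newcommand{\llambda}{{\boldsymbol\lambda}}
\newcommand{\nnu}{{\boldsymbol\nu}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Ed}{\mathsf{Ed}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\tFl}{\widetilde{\mathsf{Fl}}}
\newcommand{\trs}{\mathbf{t}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Attr}{\mathrm{Attr}}
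\newcommand{\ind}{\mathrm{ind}}

\title{A direct proof of the tree formula for elliptic stable envelopes in affine type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Dinkins' formula for the elliptic stable envelopes of affine type $A$ quiver varieties, which includes Smirnov's formula for the Hilbert scheme of points in $\CC^2$. Abelianization is not used. Kronecker's identity turns the sum over trees into a lattice sum of a single product, and each term of that sum gives an Euler class on a flag bundle. The defining properties of the stable envelope can then be checked directly. The proof works for every chamber.
\end{abstract}

\tableofcontents

\section{Introduction}

Stable envelopes are canonical extensions of the attracting manifolds of a torus action to classes on the whole variety. Maulik and Okounkov \cite{MO} constructed them in the cohomology of Nakajima varieties, and Aganagic and Okounkov \cite{AO} in elliptic cohomology. A more general existence proof, by induction over the fixed points, is given in \cite{Ok}.

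Formulas are known for several families. Hypertoric varieties are treated in \cite{AO} and cotangent bundles of flag varieties in \cite{RTV}. For the Hilbert scheme of points in $\CC^2$, Shenfeld \cite{Sh} found the cohomological formula, and Smirnov \cite{Sm} found the elliptic one, which is a sum over trees in a Young diagram. Botta's shuffle formula \cite{Bo} reduces general framings to one-dimensional ones; see \cite{BR} for bow varieties. Dinkins \cite{Din} extended Smirnov's formula to all affine type $A$ quiver varieties $\cM$ with positive stability condition. His theorem is the subject of this paper. The notation is explained in section \ref{formula}.

\begin{Theorem}[Theorem \ref{mainthm}]
For every torus fixed point $\llambda\in\cM$, polarization $T^{1/2}$ and chamber $\mathfrak C$,
$$
\stab_{T^{1/2},\mathfrak C}(\llambda)=\sym_0\cdots\sym_{r-1}\Big(S_{\llambda}\sum_{\trs\in\Gamma_{\llambda}}\WW^{\llambda}_{\trs}\Big).
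$$
\end{Theorem}

The proof in \cite{Din} follows \cite{Sm}. It compares $\cM$ with a hypertoric variety through the abelianization diagram of \cite{AO}, introduces an auxiliary torus for each tree, computes two kinds of hypertoric stable envelopes, and composes them by the triangle lemma. Its central input is Smirnov's theorem \cite[Theorem 5]{Sm} that the sum over trees inverts the abelianization map at a fixed point. The shifts of the K\"ahler parameters need a further argument. The route through \cite{Bo} also depends on abelianization, and it takes the case of one framing as input. Cao, Okounkov, Zhou and Zhou \cite{COZZ} recover the cohomological and $K$-theoretic limits of the formula from their theory of critical stable envelopes.

We use none of these results. The only theorem about stable envelopes that we quote is their existence. The proof, in section \ref{proof}, rests on two observations.
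\begin{itemize}
\item To choose a tree is to choose a parent for each box, and the choices are independent. After a Fourier expansion in the K\"ahler parameters, the sum over trees therefore becomes a product (Proposition \ref{series}).
\item Locally, each such product contributes a ratio of theta functions which is the Euler class of the kernel of the linearized moment map. This kernel has a tautological section, whose zero locus bounds the support (Proposition \ref{euler}).
\end{itemize}
The argument also shows that the restrictions of the formula to fixed points exist, although its denominators may vanish there. It does not need the assumption of \cite{Din} that the framing parameters dominate $t_1/t_2$ in the chamber.

Several ingredients have precedents. Smirnov \cite{Sm} evaluated the sum over trees in the cohomological limit. The product in Proposition \ref{product} is, up to sign, the Hilbert series by which Boussicault, F\'eray, Lascoux and Reiner \cite{BFLR} explain Greene's identity for planar posets. Expanding theta quotients attached to cones into lattice sums is a method of Borisov and Libgober \cite{BL}. Pushing forward from an attracting subspace of the prequotient is the Hall algebra point of view, see \cite{AO2,COZZ}, and passing to a kernel bundle is a standard device of excess intersection theory. The last step of our proof is the rigidity argument of \cite[section 3.5]{AO}.

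\subsection{Notation}

Fix $0<|q|<1$ and put $E=\CC^\times/q^{\ZZ}$, $\eta=\prod_{k\ge1}(1-q^k)^2$, and
$$
\vartheta(y)=(y^{1/2}-y^{-1/2})\prod_{k\ge1}(1-q^ky)(1-q^k/y),\qquad
\phi(y,\zeta)=\frac{\vartheta(y\zeta)}{\vartheta(y)\vartheta(\zeta)} .
$$
Then $\vartheta(y)\sim\eta\,(y-1)$ as $y\to1$, and $\phi(qy,\zeta)=\zeta^{-1}\phi(y,\zeta)$. Comparing Laurent coefficients shows that, for a holomorphic function $h$ on $\CC^\times$ and a constant $\chi\notin q^{\ZZ}$,
\begin{equation}\label{liouville}
h(qy)=\chi\,h(y)\quad\Longrightarrow\quad h=0 .
\end{equation}
This gives Kronecker's identity
\begin{equation}\label{kronecker}
\eta\,\phi(y,\zeta)=\sum_{k\in\ZZ}\frac{\zeta^k}{q^ky-1},\qquad |q|<|\zeta|<1,
\end{equation}
since the two sides have the same multiplier and the same principal parts in $y$. The series converges absolutely and locally uniformly for $y\notin q^{\ZZ}$.

For a virtual character $P=\sum n_w w$ we write
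$$
\Theta(P)=\prod\vartheta(w)^{n_w},\qquad Q(P)=\sum n_w(\log w)^2 .
$$
The factors of automorphy of $\Theta(P)$ depend only on the quadratic form $Q(P)$, which we call its \emph{form}. For example, $\phi(y,\zeta)$ has form $2\log y\log\zeta$.

\section{Combinatorial background}

\subsection{Partitions, edges and squares}

Fix $r\ge1$ and $\mathsf v,\mathsf w\in\ZZ_{\ge0}^r$. Their entries are indexed by $i=0,\dots,r-1$, read modulo $r$. Let $n=\sum\mathsf v_i\ge 1$. A partition $\lambda$ is viewed as the set of boxes $(k,l)$ with $k\geq 1$ and $1\le l\le\lambda_k$. Consider a tuple of partitions $\llambda=(\lambda^{(i)}_j)$, $1\le j\le\mathsf w_i$. The box $a=(k,l)$ of $\lambda^{(i)}_j$ has \emph{content} $c_a=k-l+i$. We call $\llambda$ a $(\mathsf v,\mathsf w)$-tuple if, for each $i$, exactly $\mathsf v_i$ of its boxes have content $i$ modulo $r$.

\begin{Definition}
An \emph{edge} of $\llambda$ is an arrow $(k,l)\to(k+1,l)$ or $(k,l)\to(k,l+1)$ between boxes of one partition, or an arrow $*\to(1,1)$ from a formal symbol $*$ to the corner of a nonempty partition. A \emph{square} is an arrow $(k,l)\to(k+1,l+1)$ between boxes of one partition. Its \emph{right side} is the path of two edges through $(k+1,l)$, and its \emph{left side} is the path through $(k,l+1)$. We write $\Ed$ and $\Sq$ for the sets of edges and squares.
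\end{Definition}

The right sides of different squares have no edge in common.

\begin{Proposition}\label{count}
If a set of edges $\mathsf N$ meets both sides of every square in a nonempty set of squares $\mathsf C$, then $|\mathsf N|>|\mathsf C|$.
\end{Proposition}
\begin{proof}
The right sides supply $|\mathsf C|$ distinct edges of $\mathsf N$. Take a square in $\mathsf C$ whose ends have the least content $c$. Its left side supplies one more, since both edges of that side touch a box of content $c-1$, and the right sides of the squares in $\mathsf C$ do not.
\end{proof}

\subsection{Admissible trees}

\begin{Definition}[\cite{Sm,Din}]
The set $\Gamma_{\llambda}$ of tuples of \emph{admissible trees} consists of the subsets $\trs\subset\Ed$ obtained by deleting one edge from the right side of every square.
\end{Definition}

Given $\trs$, assign a \emph{parent} $b^-$ to each box $b$. The parent of $(1,1)$ is $*$, and that of $(1,l+1)$ is $(1,l)$. A box $b=(k+1,l)$ with $k\ge1$ is joined in $\trs$ to exactly one of $(k,l)$ and $(k+1,l+1)$, and this is its parent. The edges of $\trs$ are exactly the pairs $\{b^-,b\}$, so $|\Ed|-|\Sq|=n$. Passing to parents lowers the content until a box $(1,l)$ is reached, and then leads to $*$. Thus $\trs$ gives a tree in each partition, and $b^-\to b$ is the orientation away from the corner.

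Let $[b,\trs]$ consist of $b$ and its descendants. Let $\kappa(\trs)$ be the number of edges that this orientation reverses, that is, the number of boxes $(k+1,l)$ with parent $(k+1,l+1)$.

Take a variable $y_a$ for each box and set $y_*=1$. For an edge or a square $e=(a\to b)$ put $y_e=y_b/y_a$. For a set $\sD$ of edges or squares put $\Theta(\sD)=\prod_{e\in\sD}\vartheta(y_e)$.

\begin{Proposition}\label{product}
$$
\sum_{\trs\in\Gamma_{\llambda}}(-1)^{\kappa(\trs)}\prod_{b\in\llambda}\frac1{y_b/y_{b^-}-1}
=H(y):=\frac{\prod_{s\in\Sq}(y_s-1)}{\prod_{e\in\Ed}(y_e-1)} .
$$
\end{Proposition}
\begin{proof}
The sum factors over the boxes. A square $a\to d$ with right side $a\to b\to d$ offers $b$ two parents, which together give
$$
\frac1{y_b/y_a-1}-\frac1{y_b/y_d-1}=\frac{y_d/y_a-1}{(y_b/y_a-1)(y_d/y_b-1)} .
$$
An edge $e$ that lies on no right side belongs to every $\trs$, is not reversed, and gives $1/(y_e-1)$.
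\end{proof}

\section{Affine type \texorpdfstring{$A$}{A} quiver varieties}

This section fixes conventions. The geometric facts in it are standard, see \cite{Gin,MO,Nak}.

\subsection{Definition and torus action}

Let $V=\bigoplus V_i$ and $W=\bigoplus W_i$ have dimensions $\mathsf v$ and $\mathsf w$, and let $G=\prod GL(V_i)$, with Lie algebra $\fg$. Let $R$ be the space of tuples $p=(X,Y,I,J)$ of linear maps
$$
X:V_i\to V_{i+1},\quad Y:V_{i+1}\to V_i,\quad I:W_i\to V_i,\quad J:V_i\to W_i .
$$
The torus $\bT$ has coordinates $u^{(i)}_j$, which are the weights of $W_i$, and $t_1,t_2$, which scale $(X,Y,I,J)$ by $(t_2,t_1,1,t_1t_2)$. Put $\hbar=t_1t_2$ and $\bA=\ker\hbar$. The moment map
$$
\mu:R\to\hbar\fg,\qquad \mu(p)=[X,Y]+IJ
$$
is quadratic and $G\times\bT$-equivariant. A point $p$ is \emph{stable} if the image of $I$ generates $V$ under $X$ and $Y$. At stable points $G$ acts freely and $d\mu$ is surjective. The quiver variety
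$$
\cM=\mu^{-1}(0)^{s}/G
$$
is smooth, and it is projective over the affine quotient $\cM_0$. The spaces $V_i$ define tautological bundles $\cV_i$, and the determinant of $\cV=\bigoplus\cV_i$ is ample.

\subsection{Fixed points and Chern roots}

The set $\cM^{\bA}=\cM^{\bT}$ is finite and is indexed by the $(\mathsf v,\mathsf w)$-tuples. The point $\llambda$ has a representative in which $V$ has the boxes of $\llambda$ as a basis, the matrix entries along the edges are $1$, and all other entries are $0$. The edges that raise $k$, raise $l$, or start at $*$ belong to $X$, $Y$ and $I$ respectively. The box $a=(k,l)\in\lambda^{(i)}_j$ spans a line in $\cV|_{\llambda}$ of weight
$$
\varphi_a=t_1^{1-l}t_2^{1-k}u^{(i)}_j .
$$
These weights are distinct.

From now on we fix $\llambda$ and use its boxes to label a basis of $V$ and the Chern roots $x_a$. We identify a representation with its character. The matrix units of $R$ have weights
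$$
t_2x_b/x_a,\ \ t_1x_a/x_b\quad(c_b\equiv c_a+1),\qquad x_a/u^{(i)}_j,\ \ \hbar u^{(i)}_j/x_a\quad(c_a\equiv i),
$$
and those of $\fg$ have weights $x_b/x_a$ with $c_a\equiv c_b$. The tangent bundle has class $T\cM=R-\fg-\hbar\fg$. Put $y_a=x_a/\varphi_a$. The following is read off from these lists.

\begin{quote}
$(\ast)$\quad The matrix units whose weight becomes $1$ at $x=\varphi$ are the edges in $R$, the squares in $\hbar\fg$, and the diagonal units in $\fg$. An edge or a square $e$ has weight $y_e$.
\end{quote}

\subsection{Chamber}\label{chamber}

Let $\mathfrak C$ be any chamber of $\bA$ and $\sigma\in\mathfrak C$ a generic cocharacter. The tangent space at a fixed point $\nnu$ splits into attracting and repelling parts $N^+_{\nnu}\oplus N^-_{\nnu}$. The set $\Attr(\nnu)$ of points that tend to $\nnu$ under $\sigma(\tau)$ as $\tau\to0$ is an affine space with normal weights $N^-_{\nnu}$. Put
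$$
\ell(\nnu)=\langle\sigma,\det\cV|_{\nnu}\rangle .
$$
Since $\cM\to\cM_0$ is proper and $\det\cV$ is ample, the boundary of $\Attr(\nnu)$ lies in the union of the $\Attr(\nnu')$ with $\ell(\nnu')<\ell(\nnu)$; see \cite[section 3.2]{MO} and \cite[section 2.3]{Ok}. So the closed set
$$
\Attr^{\le}(\llambda)=\Attr(\llambda)\cup\bigcup_{\ell(\nnu)<\ell(\llambda)}\Attr(\nnu)
$$
contains the full attracting set $\Attr^f(\llambda)$, which is the smallest closed union of attracting sets that contains $\llambda$.

For a monomial $w$ in the Chern roots and equivariant parameters, let
$$
\rho(w)=\langle\sigma,w|_{x=\varphi}\rangle+\epsilon\deg_\hbar(w|_{x=\varphi}),\qquad 0<\epsilon\ll1,
$$
where $\deg_\hbar t_1=\deg_\hbar t_2=1/2$ and $\deg_\hbar u^{(i)}_j=0$. Only finitely many monomials will occur, and we take $\sigma$ generic for all of them. Thus $\rho(w)>0$ means that $w|_{x=\varphi}$ is attracting or is a positive power of $\hbar$, and $\rho(w)=0$ means that $w|_{x=\varphi}=1$. In particular,
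\begin{equation}\label{half}
\rho(w)\le0\iff\rho(\hbar/w)>0 .
\end{equation}
Subscripts, as in $R_{\le0}$ or $\fg_{<0}$, always refer to the sign of $\rho$.

\subsection{Polarization}

A polarization, written in Chern roots, is a virtual character $T^{1/2}$ that is symmetric in the roots of each $\cV_i$ and satisfies
\begin{equation}\label{pol}
T^{1/2}+\hbar\,(T^{1/2})^\vee=R-\fg-\hbar\fg .
\end{equation}
We fix an arbitrary one. The \emph{index} of $\llambda$ is $\ind=T^{1/2}_{>0}$, and $d_a$ denotes the exponent of $x_a$ in $\det\ind$.

\section{Formula for elliptic stable envelopes}\label{formula}

\subsection{Elliptic cohomology}

By a \emph{class} on a $\bT$-variety $U$ we mean a holomorphic section, possibly local, of a line bundle on $\mathrm{Ell}_{\bT}(U)\times E^r$. The coordinates $z_i$ on $E^r$ are the K\"ahler parameters. A class is \emph{supported} on a closed invariant subset if it restricts to zero on the complement. Besides homotopy invariance and the Mayer--Vietoris sequence, we use the following standard facts; see \cite[section 2]{AO}, \cite{Gan} and \cite{Ok}.

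\begin{itemize}
\item[(E1)] A class on $\cM$, or on a flag bundle over $\cM$, is determined by its restrictions to the fixed points. This follows from equivariant formality and localization.
\item[(E2)] An equivariant vector bundle $K$ has an Euler class $\Theta(K)$. It is multiplicative in exact sequences, and it is zero if $K$ has a nowhere vanishing invariant section.
\item[(E3)] Pushforward along a flag bundle $\pi$ commutes with restriction to invariant open subsets of the base. Its value at a fixed point is $\sum_\psi f|_\psi/\Theta(T_\pi|_\psi)$, where $\psi$ runs over the fixed points of the fiber, assumed isolated.
\item[(E4)] Suppose that a closed invariant submanifold contracts equivariantly to a fixed point, where it has normal weights $N$. By the Thom isomorphism, a class supported on it is a holomorphic multiple of its fundamental class, and the latter restricts to $\Theta(N)$ at the fixed point.
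\end{itemize}

\subsection{Stable envelopes}

Let $\mathcal S_{\llambda}$ be the line bundle on $\mathrm{Ell}_{\bT}(\cM)\times E^r$ with form
\begin{equation}\label{form}
Q_{\llambda}=Q(T^{1/2})+2\sum_a\log x_a\log z_{c_a}+Q',
\end{equation}
where $Q'$ is independent of $x$ and is determined by $Q_{\llambda}|_{x=\varphi}=Q(N^-_{\llambda})$. The three terms are the Thom bundle of the polarization, the universal line bundle, and the twist from the base that the normalization below requires.

\begin{Theorem}[\cite{AO,Ok}]\label{exist}
There is a unique section $\stab_{T^{1/2},\mathfrak C}(\llambda)$ of $\mathcal S_{\llambda}$, with poles only along a divisor in the variables $(z,\hbar)$, that is supported on $\Attr^f(\llambda)$ and restricts to $\Theta(N^-_{\llambda})$ at $\llambda$.
\end{Theorem}

As in \cite{Sm,Din}, we omit the overall sign used in \cite{AO}.

\subsection{Statement of the formula}

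Define
$$
S_{\llambda}=\frac{\Theta(R_{\le0})}{\Theta(\fg_{<0})\,\Theta((\hbar\fg)_{\le0})} .
$$
To write this out, name $t_1,t_2$ as $t_\pm$ and rescale $\sigma$ so that $\langle\sigma,t_\pm\rangle=\pm1$, and put $\rho_a=\rho(x_a)$. By (\ref{half}), $S_{\llambda}$ is the function $S_1S_2/S_3$ of \cite{Din}, where
\begin{align*}
S_1&=\prod_{\rho_a+1<\rho_b}\vartheta(t_+x_a/x_b)\prod_{\rho_b<\rho_a+1}\vartheta(t_-x_b/x_a),\\
S_2&=\prod_{\rho_a\le\rho(u)}\vartheta(x_a/u)\prod_{\rho(u)<\rho_a}\vartheta(\hbar u/x_a),\\
S_3&=\prod_{\rho_a<\rho_b}\vartheta(x_a/x_b)\,\vartheta(\hbar x_a/x_b).
\end{align*}
The products run over the boxes and framing weights $u$ for which the argument is a weight of $R$ in the first two lines, and over pairs with $c_a\equiv c_b$ in the third.

Put $\zeta_a=z_{c_a}\hbar^{d_a}$, and recall that $y_a=x_a/\varphi_a$. For $\trs\in\Gamma_{\llambda}$ define
$$
\WW^{\llambda}_{\trs}=(-1)^{\kappa(\trs)}\prod_{b\in\llambda}\phi\Big(\frac{y_b}{y_{b^-}},\prod_{a\in[b,\trs]}\zeta_a\Big).
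$$

These functions can be indeterminate at a fixed point, so we specify how they are restricted. If $\psi=(\psi_a)$ lists the values of the Chern roots at a fixed point, we set
\begin{equation}\label{limit}
f|_\psi=\lim_{\tau\to0}f\big(x_a=\psi_ae^{\tau\xi_a}\big)
\end{equation}
for generic values of the other variables. We say that $f|_\psi$ \emph{exists} if the limit exists and is the same for all choices of distinct nonzero numbers $\xi_a$.

\begin{Theorem}\label{mainthm}
Let $\sym_i$ be the sum over all permutations of the Chern roots of $\cV_i$, and let
$$
F_{\llambda}=\sym_0\cdots\sym_{r-1}\Big(S_{\llambda}\sum_{\trs\in\Gamma_{\llambda}}\WW^{\llambda}_{\trs}\Big).
$$
The restrictions of $F_{\llambda}$ to all fixed points of $\cM$ exist, and they equal those of $\stab_{T^{1/2},\mathfrak C}(\llambda)$.
\end{Theorem}

\begin{Remark}
We have made two conventions for $d_a$ explicit. The index is taken with respect to $\rho$, so positive powers of $\hbar$ count as attracting; this is also the reading in \cite{KS}. And (\ref{pol}) is an identity of Laurent polynomials. The formula requires both. Take $\cM=T^*\mathbb P^1$ with $T^{1/2}=\hbar u_1/x+\hbar u_2/x-1$, $\varphi=u_1$, and $u_1/u_2$ attracting. Then
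$$
F_{\llambda}|_{x=u_2}=\vartheta(\hbar)\,\vartheta(z\hbar^du_2/u_1)/\vartheta(z\hbar^d),
$$
so only one value of $d$ can be right, and it is $d=-1$. We would get $d=0$ by leaving $\hbar u_1/x$ out of the index, or by adding the relation $(1-x/u_1)(1-x/u_2)$ to $T^{1/2}$.
\end{Remark}

\section{Proof of Theorem \ref{mainthm}}\label{proof}

\subsection{Summing over trees}

For $\sD\subset\Ed$, let $\Sq(\sD)$ be the set of squares with at least one side contained in $\sD$. For $m\in\ZZ^n$, indexed by boxes, write $\zeta^m=\prod\zeta_a^{m_a}$ and $q^my=(q^{m_a}y_a)$.

\begin{Proposition}\label{series}
Suppose that $|q|^{1/n}<|\zeta_a|<1$ for all $a$. Then
\begin{equation}\label{lattice}
\sum_{\trs\in\Gamma_{\llambda}}\WW^{\llambda}_{\trs}=\eta^{-n}\sum_{m\in\ZZ^n}\zeta^mH(q^my).
\end{equation}
Near any point $y^0\in(\CC^\times)^n$ there are holomorphic functions $g_{\sD}(y,\zeta)$ such that
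\begin{equation}\label{local}
\sum_{\trs\in\Gamma_{\llambda}}\WW^{\llambda}_{\trs}=\sum_{\sD\subset\Ed}g_{\sD}\,\frac{\Theta(\Sq(\sD))}{\Theta(\sD)} .
\end{equation}
\end{Proposition}
\begin{proof}
Expand each factor of $\WW^{\llambda}_{\trs}$ by (\ref{kronecker}), and write the summation index of the box $b$ as $m_b-m_{b^-}$, with $m_*=0$. This change of indices is a bijection of $\ZZ^n$, and the exponent of $\zeta_a$ telescopes to $m_a$. The coefficient of $\eta^{-n}\zeta^m$ is therefore the term of $\trs$ in Proposition \ref{product}, evaluated at $q^my$. Summing over $\trs$ gives (\ref{lattice}).

Take a ball around $y^0$ that meets a hypersurface $y_e=q^k$, for $e\in\Ed\cup\Sq$, only if the hypersurface contains $y^0$. Let $\sD(m)$ be the set of edges with $(q^my^0)_e=1$. Multiplying along a side shows that $(q^my^0)_s=1$ for $s\in\Sq(\sD(m))$. Hence
$$
g_m=H(q^my)\,\frac{\Theta(\sD(m))}{\Theta(\Sq(\sD(m)))}
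$$
is holomorphic on the ball: each factor of the denominator that vanishes there is cancelled by the factor of the numerator with the same label. Put $g_{\sD}=\eta^{-n}\sum_{\sD(m)=\sD}\zeta^mg_m$. Like (\ref{lattice}), this series converges absolutely and locally uniformly off a hypersurface. Its terms are holomorphic, so by the maximum principle it converges locally uniformly on the whole ball.
\end{proof}

The inequalities in Proposition \ref{series} define an open set of $(z,\hbar)$. It is nonempty, as it contains the points with $|\hbar|=1$ and $|z_i|=|q|^{1/(2n)}$. Until the last paragraph of the proof, we keep $(z,\hbar)$ in a small ball in this set on which the stable envelope has no poles.

\subsection{The flag bundle}

Let $S_{\mathsf v}\subset G$ be the diagonal torus and $B$ the Borel subgroup with Lie algebra $\fg_{\ge0}$. Consider
$$
\tFl=\mu^{-1}(0)^s/S_{\mathsf v}\longrightarrow\Fl=\mu^{-1}(0)^s/B\xrightarrow{\ \pi\ }\cM .
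$$
Here $\pi$ is the bundle of complete flags in the $\cV_i$, and $T_\pi=\fg_{<0}$. The variety $\tFl$ parametrizes splittings of the flags into lines. By Gram--Schmidt, the first map is a homotopy equivalence over every invariant open set, equivariantly for the compact torus. We therefore identify classes on $\Fl$ and $\tFl$. On $\tFl$, every span of matrix units in $R$ or $\hbar\fg$ defines a vector bundle, and $p$ is an invariant section of $R$.

A $\bT$-fixed point of $\Fl$ or $\tFl$ is a fixed point $\nnu\in\cM$ together with a labeling of its boxes by those of $\llambda$ that preserves content modulo $r$. We denote it by the list $\psi=(\psi_a)$ of its weights. We can apply $(\ast)$ to $\nnu$. The matrix units of $R$ with trivial weight at $x=\psi$ are the edges of $\nnu$, which are exactly the nonzero entries of $p$ at $\psi$. Those of $\hbar\fg$ are the squares of $\nnu$.

Below, ``locally'' refers to the analytic topology on the product of elliptic curves with coordinates $x,u,t,z$. We say that a meromorphic section $f$ of a line bundle on an open subset of this product \emph{represents} a class on $\tFl$ if all the $f|_\psi$ exist and are the restrictions of that class. By (E1) the class is unique, so local classes glue. Hence representing a class with a given support is a local property. It is preserved by sums and by multiplication by holomorphic functions.

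\subsection{Euler classes}

\begin{Proposition}\label{euler}
Let $R=L\oplus N$ and $\hbar\fg=L'\oplus C$ be decompositions into spans of matrix units, with $\mu(L)\subset L'$. Then $\Theta(N)/\Theta(C)$ represents a class supported on $Z_L=\{p\in L\}\subset\tFl$.
\end{Proposition}
\begin{proof}
Write $p=p_L+p_N$, and let $\mu_C$ be the $C$-component of $\mu$, which vanishes on $L$. Consider the equivariant map of vector bundles on $\tFl$
$$
D:N\to C,\qquad D=(d\mu_C)_{p_L+p_N/2}\big|_N .
$$
Since $\mu_C$ is quadratic, $D(p_N)=\mu_C(p)-\mu_C(p_L)=0$. At a point of $Z_L$ the map $(d\mu_C)_p$ is surjective and kills $L$, so $D$ is surjective. Let $U\supset Z_L$ be the open set where $D$ is surjective. On $U$ we have a vector bundle $K=\ker D$ with an invariant section $p_N$ whose zero locus is $Z_L$. By (E2), $\Theta(K)$ is a section of the line bundle with form $Q(N)-Q(C)$, and it vanishes on $U\setminus Z_L$. By Mayer--Vietoris it glues locally with the zero class on $\tFl\setminus Z_L$. We check that $\Theta(N)/\Theta(C)$ represents the resulting class. Let $\psi$ be a fixed point over $\nnu$.

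If $\psi\in Z_L$, all edges of $\nnu$ lie in $L$. Then $N|_\psi$ has no trivial weight, and neither does its quotient $C|_\psi$. So $\Theta(N)/\Theta(C)$ is regular at $\psi$, with value $\Theta(K|_\psi)$.

If $\psi\notin Z_L$, then $N$ contains an edge of $\nnu$. Moreover, $N$ meets both sides of each square of $\nnu$ that lies in $C$. Otherwise the sum of the two matrix units of a side would be an element of $L$ on which $\mu_C\ne0$. By Proposition \ref{count}, $N$ contains more edges of $\nnu$ than $C$ contains squares of $\nnu$. In the limit (\ref{limit}) each of these edges and squares gives a simple zero in $\tau$, and no other factor vanishes. So the limit is $0$.
\end{proof}

\subsection{Support}

Since $B$ preserves $R_{\ge0}$, the condition $p\in R_{\ge0}$ defines a closed invariant subset $Z\subset\Fl$.

\begin{Proposition}\label{class}
The function
$$
f=\frac{\Theta(R_{\le0})}{\Theta((\hbar\fg)_{\le0})}\sum_{\trs\in\Gamma_{\llambda}}\WW^{\llambda}_{\trs}
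$$
has form $Q_{\llambda}+Q(\fg_{<0})$ and represents a class on $\Fl$ supported on $Z$.
\end{Proposition}
\begin{proof}
By (\ref{half}) and (\ref{pol}), $(T\cM)_{\le0}=T^{1/2}-\ind+\hbar\,\ind^\vee$. The diagonal of $\fg$ does not contribute to forms, so $S_{\llambda}$ has form
$$
Q((T\cM)_{\le0})=Q(T^{1/2})-2\log\hbar\,\log\det\ind+\mathrm{rk}(\ind)(\log\hbar)^2 .
$$
By telescoping, each $\WW^{\llambda}_{\trs}$ has form $2\sum_a\log y_a\log\zeta_a$. In the sum of these two forms the terms $d_a\log x_a\log\hbar$ cancel, so the sum depends on $x$ as in (\ref{form}). At $x=\varphi$ it equals $Q(N^-_{\llambda})$, because no tangent weight at $\llambda$ is a power of $\hbar$. The sum is therefore $Q_{\llambda}$, which proves the first claim.

By (\ref{local}), $f$ is locally a combination, with holomorphic coefficients, of the ratios $\Theta(N)/\Theta(C)$ attached to
$$
L=R_{>0}\oplus\mathrm{span}(\sD),\qquad L'=(\hbar\fg)_{>0}\oplus\mathrm{span}(\Sq(\sD)).
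$$
We have $\mu(L)\subset L'$. Indeed, $\rho$ is additive, so a product of two entries of $L$ that occurs in $\mu$ has $\rho>0$ unless both entries are edges in $\sD$. In that case they form a side of a square in $\Sq(\sD)$. Since $L\subset R_{\ge0}$, Proposition \ref{euler} gives the second claim.
\end{proof}

\begin{Proposition}\label{triangular}
If a fixed point $\psi\in Z$ lies over $\nnu$, then either $\psi=\varphi$ and $\nnu=\llambda$, or $\ell(\nnu)<\ell(\llambda)$. Moreover, $\pi(Z)\subset\Attr^{\le}(\llambda)$.
\end{Proposition}
\begin{proof}
All edges of $\nnu$ lie in $R_{\ge0}$. The product of their weights along a path in $\nnu$ from $*$ to the box labeled $a$ is $x_a/\psi_a$. So each $\varphi_a/\psi_a$ is attracting or is a nonnegative power of $\hbar$. Hence
$$
\ell(\llambda)-\ell(\nnu)=\sum_a\langle\sigma,\varphi_a/\psi_a\rangle
$$
is positive unless all the $\varphi_a/\psi_a$ are such powers. In that case $\cV|_{\llambda}$ and $\cV|_{\nnu}$ have the same $\bA$-weights, so corresponding partitions have the same multiset of contents, and $\nnu=\llambda$. Then $\prod_a\varphi_a/\psi_a=1$, which forces $\psi=\varphi$.

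Now take any point of $Z$. Up to a gauge transformation, $\sigma(\tau)$ multiplies the entries of $p\in R_{\ge0}$ by nonnegative powers of $\tau$. So the image of the point in $\cM_0$ has a limit as $\tau\to0$. As $Z$ is proper over $\cM_0$, the point has a limit in $Z$, which lies over some fixed point $\nnu$. The nonempty projective $\bT$-variety $Z\cap\pi^{-1}(\nnu)$ contains a $\bT$-fixed point, and the first claim applies to it.
\end{proof}

\subsection{Conclusion of proof}

By Propositions \ref{class} and \ref{triangular} and (E3), $\pi_*f$ is a section of $\mathcal S_{\llambda}$ supported on $\Attr^{\le}(\llambda)$. Its restriction to $\nnu$ is
$$
\sum_{\psi\text{ over }\nnu}\frac{f|_\psi}{\Theta(\fg_{<0})|_\psi}=F_{\llambda}|_{\nnu} .
$$
In particular, the restrictions of $F_{\llambda}$ exist.

\emph{Normalization.} For $\nnu=\llambda$, only $\psi=\varphi$ contributes, by Proposition \ref{triangular}. By $(\ast)$,
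$$
S_{\llambda}=\Theta((T\cM)_{<0})\,\frac{\Theta(\Ed)}{\Theta(\Sq)},
$$
and the first factor equals $\Theta(N^-_{\llambda})$ at $x=\varphi$. Along $y_a=e^{\tau\xi_a}$ the function $H$ has a pole of order exactly $|\Ed|-|\Sq|=n$. From $\vartheta(y)\sim\eta\,(y-1)$ and Proposition \ref{product} we get
$$
\frac{\Theta(\Ed)}{\Theta(\Sq)}\sim\frac{\eta^n}{H(y)},\qquad
\sum_{\trs}\WW^{\llambda}_{\trs}=\eta^{-n}H(y)+O(\tau^{1-n}).
$$
Thus $F_{\llambda}|_{\llambda}=\Theta(N^-_{\llambda})$.

\emph{Rigidity.} Let $\Delta=\pi_*f-\stab_{T^{1/2},\mathfrak C}(\llambda)$. List the fixed points of $\Attr^{\le}(\llambda)$ as $\nnu_1,\dots,\nnu_k=\llambda$, with $\ell$ nondecreasing. The sets $A_j=\bigcup_{i\le j}\Attr(\nnu_i)$ are closed by section \ref{chamber}, and $\Delta$ is supported on $A_k$.

Suppose that $\Delta$ is supported on $A_j$, and put $\nnu=\nnu_j$. By (E4), applied in $\cM\setminus A_{j-1}$, the function
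$$
g=\Delta|_{\nnu}/\Theta(N^-_{\nnu})
$$
is holomorphic, and $\Delta$ is supported on $A_{j-1}$ if $g=0$. For $j=k$ we have just shown that $g=0$. Let $j<k$. At every fixed point the forms $Q(T^{1/2})$ and $Q(N^-)$ agree modulo $\log\hbar$, as both reduce to $\frac12Q(T\cM)$. So by (\ref{form}) the form of $g$ is
$$
2\sum_i\log z_i\,\log\frac{\det\cV_i|_{\nnu}}{\det\cV_i|_{\llambda}}
$$
plus a multiple of $\log\hbar$ that does not involve $z$. The restriction of $g$ to an orbit of $\sigma$ is therefore a holomorphic function $h$ on $\CC^\times$ with $h(q\tau)=\chi\,h(\tau)$, where $\chi$ is a monomial in $\hbar$ and the $z_i$. Its total degree in the $z_i$ is $\ell(\llambda)-\ell(\nnu)\ne0$. For generic $z$ we have $\chi\notin q^{\ZZ}$, so $g=0$ by (\ref{liouville}). By descending induction $\Delta$ is supported on $A_0=\varnothing$, that is, $\Delta=0$.

This proves the theorem for $(z,\hbar)$ in our ball. The Laurent coefficients in $\tau$ of $F_{\llambda}(\psi_ae^{\tau\xi_a})$ are meromorphic in the remaining variables. We have shown that on an open set the coefficients of negative powers vanish and the constant term is $\stab_{T^{1/2},\mathfrak C}(\llambda)|_{\nnu}$. By analytic continuation the same holds identically. \qed

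\end{document}
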